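# All high moments of the weight distribution of a random linear code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the words of weight $\gamma n$ in a random binary linear code of length $n$. Linial and Mosheiff estimated its central moments of order $o(n/\log n)$. Samorodnitsky reached order $cn$ for a small constant $c$. We determine the $k$-th central moment for every $k$ above a constant, with no upper limit on $k$ and with exponentially small relative error. We find the exact threshold at which the earlier formula fails, and the rate function of the upper tail of $X$.

## 1. Results

Logarithms are binary and $h$ is the binary entropy. Fix $0<\gamma<1/2$ and $0<\lambda<h(\gamma)$. Let $n\to\infty$, with $m=\lambda n$ an integer and $w=\gamma n$ an even integer. Let $L\subset\mathbb F_2^n$ be the set of vectors of weight $w$, and let $C$ be the kernel of a uniformly random $m\times n$ binary matrix. Put
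$$X=|C\cap L|,\qquad p=2^{-m},\qquad \mu=\mathbb EX=p\binom nw,\qquad \tau_0=h(\gamma)-\lambda .$$

### Previous results

Linial and Mosheiff [LM] treated the orders $k=o(n/\log n)$. Above a constant order, they determined $\mathbb E(X-\mu)^k$ up to a factor $2^{O(k)}$. Samorodnitsky [S] proved that, for $k$ between a large constant and a small unspecified multiple of $n$,
$$\mathbb E(X-\mu)^k\approx p^{k-1}\|K_w\|_k^k \tag{1}$$
up to lower-order terms in the exponent. Here $K_w(y)=\sum_{x\in L}(-1)^{x\cdot y}$ is the Krawtchouk polynomial, and the norm uses the uniform probability measure. I know of no asymptotic result for larger $k$.

### New results

Write $A\simeq B$ if $A=(1+O(2^{-cn}))B$, where $c>0$ and the implied constant depend only on fixed parameters, and not on $k$. For $2w\le u\le n$ and $0\le r<u$, define
$$a(u,r)=\binom uw2^{r-u+1},\qquad \pi(u,r)={u-1\brack r}p^r\prod_{i=0}^{u-r-2}(1-2^{i-m}),$$
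$$t(u,r)=\binom nu\,\pi(u,r)\,\big(a(u,r)-\mu\big)_+^k,\qquad \Sigma_k=\sum_{u,r}t(u,r).$$
The bracket is the binary Gaussian coefficient. Thus $\pi(u,r)$ is the probability that the even-weight codewords supported in a given $u$-set form a space of dimension $r$. Such a space typically has about $a(u,r)$ words of weight $w$.

**Theorem 1.**

(a) There are constants $k_1,\kappa_1>0$ such that $\mathbb E(X-\mu)^k\simeq p^{k-1}\|K_w\|_k^k$ for all integers $k_1\le k\le\kappa_1n$.

(b) For every fixed $\kappa_0>0$, we have $\mathbb E(X-\mu)^k\simeq\Sigma_k$ uniformly over all integers $k\ge\kappa_0n$.

Only the finitely many orders $k<k_1$ are left out, and [LM] covers these.

On the region $2\gamma\le\omega\le1$, $0\le\rho\le\omega$, define
$$f(\omega,\rho)=\rho-\omega+\omega h(\gamma/\omega),\qquad g(\omega,\rho)=\rho(\rho+\lambda-\omega).$$
For $\tau_0\le\tau\le h(\gamma)$, let $I(\tau)=\min\{g:f=\tau\}$.

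**Theorem 2.** For $\tau_0<\tau<h(\gamma)$,
$$\Pr(X\ge2^{\tau n})=2^{-(I(\tau)+o(1))n^2}.$$

Define
$$\kappa_c=\inf_{\tau_0<\tau\le h(\gamma)}\frac{I(\tau)}{\tau-\tau_0},\qquad \kappa_*=\min\Big\{\kappa_c,\frac{1-\lambda}{\log3}\Big\}.$$

**Corollary 3.** Fix $\xi>0$.

(i) If $k/n\to\kappa\in(0,\infty)$, then $n^{-2}\log\mathbb E(X-\mu)^k\to\max_\tau(\kappa\tau-I(\tau))$. This equals the value $\kappa\tau_0$ predicted by (1) if and only if $\kappa\le\kappa_c$.

(ii) For $\xi n\le k\le(\kappa_c-\xi)n$,
$$\mathbb E(X-\mu)^k\simeq\mu^k\sum_{d\ge1}\frac{(2^d-1)^k}{|GL_d(\mathbb F_2)|}\,2^{-d(n-m-1)}.$$

(iii) Formula (1) holds with $\simeq$ for $k_1\le k\le(\kappa_*-\xi)n$. For $k\ge(\kappa_*+\xi)n$, its left side exceeds its right side by a factor $2^{\Omega(n)}$.

(iv) Always $\tau_0\le\kappa_c\le1-\lambda$. If $\lambda\le\min\{1/2,-\log(1-\gamma)\}$, then $\kappa_c=1-\lambda$. If $h(\gamma)<1/2$ and $\lambda$ is close enough to $h(\gamma)$, then $\kappa_c<1-\lambda$.

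The dominant term in (ii) changes from $d$ to $d+1$ at $k/n=(1-\lambda)/\log\frac{2^{d+1}-1}{2^d-1}$. So there are infinitely many phase transitions when $\kappa_c=1-\lambda$.

The proof has two main ingredients. Section 3 shows that, outside an event of probability $2^{-\Omega(n^2)}$, the number of weight-$w$ words of a random subspace is governed by its short dual vectors. Section 4 counts the subspaces that have many weight-$w$ words, using the polynomial Freiman–Ruzsa theorem.

## 2. Preliminaries

Throughout, $n$ is sufficiently large. For a subspace $V$, write $N(V)=|V\cap L|$. Let $E_S$ be the space of even-weight vectors supported in $S\subseteq[n]$, and let $E=E_{[n]}$. In Sections 2 and 3, $|S|=u\ge2w$.

**Dimensions.** Given its dimension $r$, the space $C\cap E_S$ is a uniformly random $r$-dimensional subspace of $E_S$. Attach to the pair $(u,r)$ the *deficiency* $d=m-(u-1-r)$. If $t(u,r)>0$, then $d\ge1$. With $Q_j=\prod_{i=1}^j(1-2^{-i})>1/4$, we have for $d\ge0$
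$$\pi(u,r)=2^{-dr}\frac{Q_{u-1}Q_m}{Q_rQ_{m-d}Q_d}\in\big[\tfrac14\,2^{-dr},\,4\cdot2^{-dr}\big]. \tag{2}$$
When $u=n$ we have $a(n,r)=2^d\mu$, and we write $\pi_d,t_d$ for $\pi(n,r),t(n,r)$. By (2),
$$\pi_d\simeq 2^{-d(n-m-1)}/|GL_d(\mathbb F_2)|\qquad(0\le d\le m/2). \tag{3}$$
Note also that $a(u,r)\le2^r$ and $\mu=2^{\tau_0n-O(\log n)}$.

**Typical subspaces.** Let $V\le E_S$ be uniform of dimension $r$, with $a(u,r)\ge\mu$. The events $x\in V$, for distinct nonzero $x$, have nonpositive covariances. By Chebyshev's inequality, with probability $\simeq1$,
$$N(V)\simeq a(u,r),\qquad |\{x\in V\cap L:x_j=1\}|\ge\tfrac\gamma2N(V)\quad\text{for all }j\in S. \tag{4}$$

**Fourier analysis.** The dual of $E_S$ is $G=\mathbb F_2^S/\langle\mathbf 1\rangle$, and annihilators refer to this duality. For $y\in G$ put $\|y\|=\min(|y|,u-|y|)$ and $\phi(y)=\mathbb E_{x\in L\cap E_S}(-1)^{x\cdot y}$. For every subspace $W\le G$,
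$$N(W^\perp)=2^{-\dim W}\binom uw\sum_{y\in W}\phi(y). \tag{5}$$
There is $c_0=c_0(\gamma)\in(0,1]$ such that
$$|\phi(y)|\le2^{-c_0\|y\|}. \tag{6}$$
To see this, take $j=\min(\|y\|,\lfloor w/4\rfloor)$ disjoint pairs of coordinates on each of which $y$ is nonconstant. Swapping the first pair on which $x$ is nonconstant reverses the sign $(-1)^{x\cdot y}$. So $|\phi(y)|$ is at most the probability that $x$ is constant on every pair. As the pairs are exposed, at least $w/2$ ones and $w/2$ zeros remain. Hence this probability is at most $(1-\gamma^2/2)^j$.

The next lemma says that coordinates determined by sparse nonzero equations yield fewer words than coordinates set to zero.

**Lemma 4.** For each $\sigma>0$ there are $c_\sigma\in(0,1]$ and $\varepsilon_\sigma>0$ with the following property. Let $2w+\sigma n/2\le v\le n$. Let $B$ be a binary matrix with $v$ columns and rank $1\le\ell\le\varepsilon_\sigma n$, whose row space is spanned by vectors of weight at most $\varepsilon_\sigma n$. Then
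$$|\{x\in\mathbb F_2^v:|x|+|Bx|=w\}|\le2^{-c_\sigma\ell}\binom vw .$$

*Proof.* Put $z=(w/(v-w))^{1/6}$. It lies in a compact subset of $(0,1)$ depending only on $\gamma$ and $\sigma$. So there is $\varepsilon_1\in(0,\gamma)$ such that
$$\binom{v-q}{i-1}\le z^5\binom{v-q}{i}\qquad(q\le\varepsilon_1n,\ i\le w). \tag{7}$$

Suppose $\ell\le\varepsilon_1n$. Choose an invertible $\ell\times\ell$ submatrix of $B$, with column set $P$, and fix $x$ outside $P$. The corresponding $\ell$ entries of $Bx$ are a bijective function of $x_P$. By Cauchy–Schwarz,
$$\sum_{x_P}z^{4(|x_P|+|Bx|)}\le(1+z^8)^\ell .$$
Now sum over the part of $x$ outside $P$, according to its weight $w-i$. By (7) and $\binom{v-\ell}w\le(1+z^6)^{-\ell}\binom vw$, the count is at most
$$(1+z^8)^\ell\sum_{i\ge0}z^{-4i}\binom{v-\ell}{w-i}\le\frac1{1-z}\Big(\frac{1+z^8}{1+z^6}\Big)^\ell\binom vw .$$
This suffices when $\ell$ exceeds some constant $\ell_0\ge1$.

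Take $\varepsilon_\sigma=\varepsilon_1/\ell_0$. If $\ell\le\ell_0$, the set $P'$ of nonzero columns of $B$ has size at most $\varepsilon_1n$. By (7), the count is
$$\sum_{x_{P'}}\binom{v-|P'|}{w-|x_{P'}|-|Bx|}\le\binom vw\,\mathbb E_{|x|=w}\,z^{5|Bx|}.$$
Applying (6) to a nonzero row of $B$ gives $\Pr(Bx\ne0)\ge(1-2^{-c_0})/2$. So the last expectation is bounded away from $1$. ∎

## 3. Short dual vectors govern the count

As in [LM, S], we group the terms of a moment by their linear dependencies. We use two theorems of Edmonds [E] about a matroid with ground set $P$:

- It has two disjoint bases if $|P\setminus P'|\ge2(\operatorname{rk}P-\operatorname{rk}P')$ for all $P'\subseteq P$.
- It is a union of two bases if $|P'|\le2\operatorname{rk}P'$ for all $P'\subseteq P$.

For $\psi:G\to\mathbb R$, let $\hat\psi(x)=\mathbb E_y\psi(y)(-1)^{x\cdot y}$.

**Lemma 5.** Suppose that $\|\psi\|_\infty\le\alpha$, $\mathbb E\psi^2\le\alpha^22^{-R}$ and $\|\hat\psi\|_\infty\le\alpha2^{-R}$. Let $\Lambda:\mathbb F_2^R\to G$ be a uniformly random linear map. Then for every positive even $q$,
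$$\mathbb E\Big(\sum_{z\in\mathbb F_2^R}\psi(\Lambda z)\Big)^q\le2^{q^2}\alpha^q .$$

*Proof.* Group the tuples $(z_1,\dots,z_q)$ by their space of linear relations. There are at most $2^{q^2}$ groups, and a group of rank $b$ has at most $2^{Rb}$ tuples. So it suffices to show that $|\mathbb E\prod_j\psi(\Lambda z_j)|\le\alpha^q2^{-Rb}$ for a tuple of rank $b$.

Choose $P\subseteq[q]$ maximizing $|P|-2\operatorname{rk}P$. Let $Z$ be the span of $(z_j)_{j\in P}$. Put $b_1=\dim Z$, $b_2=b-b_1$ and $q_2=q-|P|$. By maximality and Edmonds' theorems, $(z_j)_{j\in P}$ contains two disjoint bases of $Z$. Likewise, the family $(\bar z_j)_{j\notin P}$ of images modulo $Z$ is a union of two bases of its span.

Condition on $\Lambda|_Z$ and expand each factor with $j\notin P$ in characters. The conditional expectation of the product of these factors has absolute value at most
$$\sum\prod_{j\notin P}|\hat\psi(x_j)|,\qquad\text{summed over the solutions of }\sum_{j\notin P}\bar z_j\otimes x_j=0 .$$
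The variables outside either basis parametrize the solutions. These two sets of variables are disjoint, and each has size $q_2-b_2$. By Cauchy–Schwarz and Parseval, the sum is at most
$$(\mathbb E\psi^2)^{q_2-b_2}\|\hat\psi\|_\infty^{2b_2-q_2}\le\alpha^{q_2}2^{-Rb_2}.$$
Finally, Cauchy–Schwarz applied to the two disjoint bases of $Z$ gives
$$\mathbb E\prod_{j\in P}|\psi(\Lambda z_j)|\le\alpha^{|P|-2b_1}(\mathbb E\psi^2)^{b_1}\le\alpha^{|P|}2^{-Rb_1}.\qquad∎$$

Fix $\varepsilon\in(0,1/2)$ with $h(\varepsilon)\le\tau_0/4$, and put $\theta=c_0\varepsilon/6$. Call $y\in G$ *short* if $\|y\|\le\varepsilon n$. There are at most $2^{h(\varepsilon)n}$ short vectors.

For $V\le E_S$ of dimension $r$, let $W$ be the span of the short vectors in $V^\perp$, and let $s=\dim W$. Call $V$ *$\varepsilon$-good* if
$$s\le\theta n\qquad\text{and}\qquad\Big|\frac{N(V)}{a(u,r)}-\sum_{y\in W}\phi(y)\Big|\le2^{-2\theta n}. \tag{8}$$

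**Proposition 6.** Let $V\le E_S$ be uniform of dimension $r$, with $a(u,r)\ge\mu$. Then $\Pr(s\ge j)\le2^{-j(r-h(\varepsilon)n)}$ for all $j$. Moreover, $V$ is $\varepsilon$-good with probability at least $1-2^{-\theta^2n^2}$.

*Proof.* Any $j$ given independent vectors lie in $V^\perp$ with probability at most $2^{-jr}$. A union bound gives the first claim. In particular $\Pr(s>\theta n)\le2^{-2\theta^2n^2}$.

Let $\psi$ equal $0$ on short vectors and $\phi$ elsewhere. Put $R=u-1-r$ and $\alpha=2^{-6\theta n}\ge2^{-\tau_0n/8}$. By (6), $\|\psi\|_\infty\le\alpha$. Since $\hat\phi=1_L/\binom uw$, we also have
$$2^R\,\mathbb E\psi^2\le1/\mu\le\alpha^2,\qquad2^R\|\hat\psi\|_\infty\le1/\mu+2^{h(\varepsilon)n-r}\le\alpha .$$
The map $\Lambda$ is injective with probability at least $1/4$, and its image is then distributed as $V^\perp$. Apply Lemma 5 with an even $q\in[\theta n,\theta n+2]$. Markov's inequality gives
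$$\Pr\Big(\Big|\sum_{V^\perp}\psi\Big|>2^{-3\theta n}\Big)\le2^{-2\theta^2n^2+O(n)}.$$
By (5), the difference in (8) equals $\sum_{V^\perp}\psi-\sum_W\psi$. If $s\le\theta n$, then $|\sum_W\psi|\le2^{-5\theta n}$. ∎

We will often take $V=C\cap E$, so that $X=N(V)$ and $r=n-1-m+d$. By (2) and Proposition 6, given values of $d$ and $s$ occur with probability at most
$$4\cdot2^{-(d+s)r+s\,h(\varepsilon)n}. \tag{9}$$

## 4. Counting subspaces with many words of weight $w$

We use two published results about sets $A\subseteq\mathbb F_2^r$. In both, $M\ge2$.

- **Balog–Szemerédi–Gowers** (in the form stated in [BLR, §2]). If at least $|A|^2/M$ pairs from $A$ have their sum in a set of size at most $M|A|$, then some $A'\subseteq A$ has $|A'|\ge M^{-O(1)}|A|$ and $|A'+A'|\le M^{O(1)}|A|$.
- **Polynomial Freiman–Ruzsa** [GGMT]. If $|A+A|\le M|A|$, then $A$ is covered by at most $2M^{12}$ cosets of a subspace of size at most $|A|$.

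The *bias* of $y$ on a nonempty set $D$ is $|\mathbb E_{x\in D}(-1)^{x\cdot y}|$. The next lemma is a form of the approximate duality theorem of Ben-Sasson, Lovett and Ron-Zewi [BLR], and the proof follows theirs.

**Lemma 7.** Fix $\beta,\xi\in(0,1)$. Let $D\subseteq\mathbb F_2^r$ be nonempty, with $r\le n$. Suppose at least $2^{\beta n}$ vectors have bias at least $\beta$ on $D$. Then some affine subspace of codimension at least $\beta n/2$ contains at least $2^{-\xi n}|D|$ points of $D$.

*Proof.* Put $\beta_0=\beta$ and $\beta_{i+1}=\beta_i^2/2$. Let $A_i$ be the set of vectors of bias at least $\beta_i$. With suitable signs,
$$\beta_i^2|A_i|^2\le\mathbb E_{x\in D}\Big(\sum_{y\in A_i}\pm(-1)^{x\cdot y}\Big)^2\le\sum_{y,y'\in A_i}\operatorname{bias}(y+y').$$
So at least $\beta_{i+1}|A_i|^2$ pairs from $A_i$ have their sum in $A_{i+1}$.

Let $j$ be a large constant and $M=2^{n/j}$. For large $n$ we have $\beta_j\ge1/M$. Some $i<j$ has $|A_{i+1}|\le M|A_i|$. The two quoted theorems give a coset $y_0+H$, with $|H|\le|A_i|$, that contains at least $M^{-O(1)}|A_i|$ points of $A_i$. Hence $\dim H\ge\beta n-O(n/j)$, and
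$$M^{-O(1)}\le\mathbb E_{y\in y_0+H}\operatorname{bias}(y)^2\le\Pr_{x,x'\in D}(x+x'\in H^\perp).$$
The implied constants are absolute. For large $j$, some coset of $H^\perp$ is as required. ∎

Call $U\le\mathbb F_2^n$ *$\delta$-spread* if $N(U)>0$ and, for every $j$, each subspace $U'\le U$ of codimension $j$ has $N(U')\le2^{-\delta j}N(U)$. Such a $U$ is spanned by $U\cap L$. So $U\le E_S$, where $S$ is the support of $U$.

**Proposition 8.** Fix $\delta,\beta\in(0,1)$. To each $\delta$-spread $U$, of dimension $r$ and support size $u$, one can assign an integer $v\in[r,u]$ so that:

(i) at most $2^{r(v-r)+2\beta n^2}$ spaces $U$ have given values of $r$ and $v$;

(ii) $N(U)\le2^{r-v+2\beta n}\max\big\{\binom vi:\ i\le w-\delta(u-v)/4\big\}$.

*Proof.* Choose $r$ coordinates on which $U$ projects bijectively, and use them to identify $U$ with $\mathbb F_2^r$. Every coordinate is then a linear functional on $\mathbb F_2^r$. Put $\xi=\delta\beta/4$.

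We maintain a set of *accepted* coordinates and a set $D\subseteq\mathbb F_2^r$. Initially the $r$ chosen coordinates are accepted and $D=\mathbb F_2^r$. The *layer* $D_i$ consists of the points of $D$ that have weight $i$ on the accepted coordinates. Process the other coordinates in order, performing two steps for each.

1. While some affine subspace of codimension at least $\beta n/2$ contains at least a $2^{-\xi n}$ fraction of a nonempty layer, delete the first such subspace, in a fixed order, from $D$.
2. Accept the current coordinate if it has bias less than $\beta$ on every nonempty layer. Otherwise reject it.

Let $v$ be the final number of accepted coordinates.

*Few words are deleted.* In one run of step 1, a layer causes $O(n2^{\xi n})$ deletions, since each multiplies its size by at most $1-2^{-\xi n}$. So there are $O(n^32^{\xi n})$ deletions in all. Each deleted set lies in a linear subspace of codimension at least $\beta n/2-1$. By spreadness it contains at most $2^{1-2\xi n}N(U)$ words of $U\cap L$. Thus only $o(N(U))$ words of $U\cap L$ are ever deleted. In particular $D$ is never empty, so zero coordinates are rejected and $v\le u$.

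*Proof of (i).* There are at most $4^n$ choices for the initial and final sets of accepted coordinates. Each later accepted functional has at most $2^r$ choices. At each stage, the earlier choices determine the layers. By step 1 and Lemma 7, a rejected functional then has at most $(n+1)2^{\beta n}$ choices. Multiplying gives (i).

*Proof of (ii).* Accepting a coordinate creates layers of size at most $\frac{1+\beta}2(|D_i|+|D_{i-1}|)$. By Pascal's rule and induction, the final layers satisfy
$$|D_i|\le\Big(\frac{1+\beta}2\Big)^{v-r}\binom vi .$$
There are $u-v$ nonzero rejected coordinates. By spreadness, each equals $1$ on at least a fraction $1-2^{-\delta}\ge\delta/2$ of $U\cap L$. So at least a fraction $\delta/4$ of $U\cap L$ has weight at least $\delta(u-v)/4$ on these coordinates. At least $\delta N(U)/8$ such words survive, and they lie in layers with $i\le w-\delta(u-v)/4$. Summing over these layers gives (ii). ∎

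When $X>0$, let $U(C)$ be a subspace $U\le C$ maximizing $N(U)2^{-\delta\dim U}$, with ties broken in a fixed way. It is $\delta$-spread, and $N(U(C))\ge2^{-\delta n}X$.

**Lemma 9.** For every $U$ and every positive integer $q$,
$$\mathbb E[X^q;\,U(C)=U]\le p^{\dim U}\big(N(U)+2^{\delta q}\mu\big)^q.$$

*Proof.* The variable $X^q$ counts $q$-tuples in $C\cap L$. Consider a tuple of rank $j$ modulo $U$, and let $V$ be its span together with $U$. It can contribute only if $N(V)\le2^{\delta j}N(U)$, by the maximality of $U(C)$. It then contributes at most $\Pr(V\le C)=p^{\dim U+j}$.

To count such tuples, first choose $j$ entries that form a basis modulo $U$. These determine $V$. So there are at most $\binom qj|L|^j(2^{\delta j}N(U))^{q-j}$ such tuples. Summing over $j$ gives the claim. ∎

## 5. Proof of Theorem 1(a)

Take $\varepsilon$ as in Section 3, and also with $h(\varepsilon)\le(1-\lambda)/20$ and $\varepsilon\le(1-2\gamma)^2/4$. Put $\kappa_1=\min\{\theta^2/2,(1-\lambda)/20\}$. Let $V=C\cap E$ and $Y=X/\mu-1$. We must show that
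$$\mathbb EY^k\simeq2^{m-n+1}\sum_{y\in G}|\phi(y)|^k .$$
The sum is at least $1$, so we may discard any contribution exponentially smaller than $2^{m-n}$. This disposes of three cases.

- Spaces that are not good contribute at most $2^{nk-\theta^2n^2}$ in absolute value.
- Good spaces with $e=d+s\ge2$ have $|Y|\le2^{e+1}$. By (9), each pair $(d,s)$ contributes at most $4\cdot2^{(e+1)k-e(n-1-m-h(\varepsilon)n)}=O(2^{-1.7(n-m)})$.
- Good spaces with $d=s=0$ have $|Y|^k\le2^{-2\theta nk}\le2^{-2n}$, provided $k_1\ge1/\theta$.

Good spaces with $(d,s)=(1,0)$ have $Y^k\simeq1$. By (3) and Proposition 6, their probability is $\simeq2^{m-n+1}$. They supply the term $y=0$.

It remains to treat $(d,s)=(0,1)$. Fix a short $y\ne0$. Given $d=0$, it lies in $V^\perp$ with probability $(2^m-1)/(2^{n-1}-1)$. By (3) and Proposition 6, the event that $d=0$, $V$ is good and $W=\{0,y\}$ therefore has probability $\simeq2^{m-n+1}$.

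On this event $|Y-\phi(y)|\le2^{-c_0\varepsilon n/3}$. By (6), both $|Y|$ and $|\phi(y)|$ are at most $2^{-c_0\|y\|/4}$. So the event contributes
$$2^{m-n+1}\Big(\phi(y)^k+O(k2^{-c'n})\,2^{-c_0(k-1)\|y\|/4}\Big),$$
where $c'>0$ does not depend on $k_1$. The errors inside the parentheses sum to $O(k2^{-c'n})(1+2^{-c_0(k-1)/4})^n$. The vectors that are not short have $\sum|\phi(y)|^k\le2^{n-c_0\varepsilon nk}$. Both quantities are exponentially small if $k_1$ is large.

Finally, $\phi$ is positive on short vectors. Its values $\phi_j$ at weight $j$ satisfy the Krawtchouk recurrence $(n-j)\phi_{j+1}=(n-2w)\phi_j-j\phi_{j-1}$. By induction, $\phi_{j+1}\ge\frac{1-2\gamma}2\phi_j>0$ for $j\le(1-2\gamma)^2n/4$. ∎

## 6. Proof of Theorem 1(b)

Until Step 6, assume $\kappa_0n\le k\le\kappa_2n$ for an arbitrary constant $\kappa_2\ge1$. Choose positive constants in the order
$$\varepsilon,\quad\eta,\quad\delta,\quad\sigma,\quad\varepsilon',\quad\zeta,\quad\beta,$$
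each sufficiently small in terms of $\gamma,\lambda,\kappa_0,\kappa_2$ and its predecessors. Put $\theta=c_0\varepsilon/6$ and $\theta'=c_0\varepsilon'/6$.

Call a quantity *negligible* if it is $O(2^{-cn}\Sigma_k)$ for some constant $c>0$. Each case analysis below involves only polynomially many parameter values, so we may bound them one at a time. Note that $\Sigma_k\ge t_1\ge2^{-n}\mu^k$. Put
$$T=\mu\,2^{\lfloor\eta n\rfloor+1/2},\qquad\Sigma'=\sum_{1\le d\le\eta n}t_d,\qquad\Sigma''=\sum_{a(u,r)\ge\sqrt2\,T}t(u,r).$$

### Step 1: $\Sigma_k\simeq\Sigma'+\Sigma''$

The remaining nonzero terms have $u=n-j$ with $j\ge1$, and $\mu<a(u,r)<\sqrt2\,T$. In particular $r\ge\tau_0n/2$.

If $d>\varepsilon n$, then (2) bounds the term by $2^{n+2-\varepsilon\tau_0n^2/2}(2T)^k$. This is negligible since $\eta$ is small.

If $1\le d\le\varepsilon n$, use (2) and $a(u,r)\le(1-\gamma)^j2^d\mu$ to get
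$$t(n-j,r)\le16\big(n2^{\varepsilon n}(1-\gamma)^k\big)^j\,t_d. \tag{10}$$
This is negligible since $\varepsilon$ is small.

### Step 2: $\mathbb E[(X-\mu)^k;\,X\le T]$ equals $\Sigma'$ up to a negligible error

Let $V=C\cap E$. The cases in which $V$ is not $\varepsilon$-good, or $d>\varepsilon n$, have total probability $O(2^{-\theta^2n^2})$. Since $|X-\mu|\le T$ here, their contribution is negligible. Assume from now on that $V$ is good and $d\le\varepsilon n$.

Suppose $s=0$. Then $X=2^d\mu(1+O(2^{-2\theta n}))$, so $X\le T$ exactly when $d\le\eta n$. The case $d=0$ is negligible. By Proposition 6, the cases $1\le d\le\eta n$ contribute $\simeq\Sigma'$.

Suppose $s\ge1$. By (6), $N(W^\perp)\le\frac12(1+2^{-c_0})|L|$. Also $W^\perp$ projects injectively onto some $n-s$ coordinates, so
$$N(W^\perp)\le\sum_{i\le w}\binom{n-s}i=O\big((1-\gamma)^s|L|\big).$$
Together these give $N(W^\perp)\le2^{-c_1s}|L|$ for some $c_1=c_1(\gamma)\in(0,c_0]$. With $e=d+s$, (5) and (8) give $X/\mu\le2^{e-c_1s/2}$. It follows that
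$$|X/\mu-1|\le2^{-c_1s/2}(2^e-1).$$
For the lower deviation, note that the right side is at least $1$ when $e\ge2$, and use (6) and (8) when $e=1$.

By (9) and (2), the pair $(d,s)$ has probability at most $16\pi_e2^{s(e+h(\varepsilon)n)}$, and $e\le2\varepsilon n\le h(\varepsilon)n$. Its contribution is therefore at most $16\,t_e\,2^{s(2h(\varepsilon)n-c_1k/2)}$ in absolute value. This is negligible.

On the event $X>T$ we have $(X-\mu)^k\simeq X^k$. It remains to show that $\mathbb E[X^k;X>T]$ equals $\Sigma''$ up to a negligible error.

### Step 3: the lower bound

Classify the $k$-tuples in $C\cap L$ by the union $S$ of their supports. Suppose that $V=C\cap E_S$ has dimension $r$, that $a(|S|,r)\ge\sqrt2\,T$, and that (4) holds. Then $X>T$. Moreover, all but a fraction $n(1-\gamma/2)^k$ of the $k$-tuples in $V\cap L$ have union of supports exactly $S$. Summing over $S$ and $r$ gives
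$$\mathbb E[X^k;X>T]\ge(1-O(2^{-cn}))\Sigma''.$$

### Step 4: the upper bound, coarse part

If $X>T$, then $U=U(C)$ satisfies $N(U)\ge2^{-\delta n}T\ge\mu2^{\eta n/2}$. Apply Lemma 9 with $q=k$, and also with $q=k+n$ together with $X^k\le T^{-n}X^{k+n}$. Since $\delta$ is small,
$$\mathbb E[X^k;X>T]\le(1+O(2^{-cn}))\sum_Up^{\dim U}N(U)^k\min\{1,(N(U)/T)^n\}. \tag{11}$$
The sum is over $\delta$-spread $U$ with $N(U)\ge\mu2^{\eta n/2}$. Each such $U$ has dimension $r\ge\tau_0n$.

Call a pair $(u,r)$ *large* if $a(u,r)\ge\mu2^{\eta n/4}$. A large pair has deficiency at least $\eta n/4$, so
$$t^*(u,r):=\binom nu{u-1\brack r}p^r\,a(u,r)^k\simeq t(u,r)\le\Sigma_k. \tag{12}$$
We will also use $t^*(v,r-1)\ge2^{r(v-r)-n}p^ra(v,r-1)^k$.

Classify the spaces in (11) by the parameters $r,v,u$ of Proposition 8. Two kinds of classes are negligible.

*Classes with $v\le2w+\sigma n$.* Put $v'=2w+\lceil2\sigma n\rceil$. By Stirling's formula, there is $A=A(\gamma)$ with
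$$a(v',r-1)\ge2^{r-A\sigma^2n}\ge2^{-A\sigma^2n}N(U).$$
So $(v',r-1)$ is large. By Proposition 8(i), the class contributes at most
$$t^*(v',r-1)\,2^{\,n+(2\beta-\tau_0\sigma+A\kappa_2\sigma^2)n^2},$$
which is negligible.

*Classes with $v>2w+\sigma n$ and $u-v\ge\zeta n$.* For $i\le w$ we have $\binom v{i-1}\le\frac\gamma{\gamma+\sigma}\binom vi$. So Proposition 8(ii) gives $N(U)\le2^{-c_2n}a(v,r-1)$, where $c_2>0$ is independent of $\beta$ once $\beta$ is small. Thus $(v,r-1)$ is large. The class contributes at most
$$t^*(v,r-1)\,2^{\,n+(2\beta-c_2\kappa_0)n^2},$$
which is negligible.

By Proposition 8(ii), every remaining $U$ satisfies
$$u>2w+\sigma n,\qquad N(U)\le2^{2\zeta n}a(u,r). \tag{13}$$
In particular, $(u,r)$ is large.

### Step 5: the upper bound, fine part

View each remaining $U$ as a subspace of $E_S$, where $S$ is its support. Define $W$, $s$ and goodness using $\varepsilon'$. Fix $(u,r)$.

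*Spaces that are not good.* By Proposition 6 and (13), they contribute at most $t^*(u,r)2^{2\zeta nk-\theta'^2n^2}$. This is negligible.

*Good spaces with $s\ge1$.* Lift a basis of $W$ consisting of short vectors to vectors of weight at most $\varepsilon'n$ in $\mathbb F_2^S$. Row reduction gives a partition $S=J\sqcup J'$, with $|J'|=s$, and a matrix $B$ such that
$$U\le W^\perp=\{x\in E_S:x_{J'}=Bx_J\}.$$
The row space of $B$ is spanned by the restrictions of the lifts to $J$. Its rank $\ell$ is at least $1$, because $U$ has support $S$. Also $\ell\le s\le\theta'n$.

Lemma 4 gives $N(W^\perp)\le2^{-c_\sigma\ell}\binom{u-s}w$. Since $u-s\ge2w$, we have $a(u-s,r)\ge a(u,r)$, so $(u-s,r)$ is large. By (5) and (8),
$$N(U)\le(2^{-c_\sigma\ell}+2^{-2\theta'n})\,a(u-s,r)\le2^{-c_\sigma\ell/2}a(u-s,r).$$
Given $s$ and $\ell$, the number of triples $(J,J',B)$ is at most
$$\binom n{u-s}\binom ns2^{\ell h(\varepsilon')n+\ell s}\le\binom n{u-s}2^{3\ell h(\varepsilon')n}.$$
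Each triple that occurs determines $W^\perp$, of dimension $u-s-1$, and so allows at most ${u-s-1\brack r}$ spaces $U$. The contribution is at most
$$t^*(u-s,r)\,2^{\ell(3h(\varepsilon')n-c_\sigma k/2)},$$
which is negligible.

*Good spaces with $s=0$.* Here $N(U)\simeq a(u,r)$. By (12), they contribute at most
$$(1+O(2^{-cn}))\,t(u,r)\min\{1,(a(u,r)/T)^n\}.$$
For the pairs in $\Sigma'$, the minimum is at most $2^{-n/2}$. The pairs in neither $\Sigma'$ nor $\Sigma''$ are negligible by Step 1.

Hence (11) is at most $\Sigma''$ plus a negligible amount. This proves the theorem for $k\le\kappa_2n$.

### Step 6: all larger $k$

Take $\kappa_2$ to be an even integer with $\kappa_2\ge\kappa_0$ and $(1-\gamma)^{\kappa_2}\le1/8$. The term $t(n,n-1)=p^{n-1}(|L|-\mu)^k$ is exactly the contribution of the event $E\le C$ to the moment.

For $u=n-j$ and $r=u-1-R$, we have $a(u,r)\le(1-\gamma)^{j+R}|L|$. Hence
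$$t(u,r)\le4\big(4^n(1-\gamma)^k\big)^{j+R}\,t(n,n-1).$$
So $\Sigma_k\simeq t(n,n-1)$ uniformly for $k\ge\kappa_2n$. At the even order $k=\kappa_2n$, the case already proved now gives
$$\mathbb E\Big[\Big|\frac{X-\mu}{|L|-\mu}\Big|^k;\ E\not\le C\Big]=O(2^{-cn})\,p^{n-1}.$$
The left side is nonincreasing in $k$, so this bound holds for all larger $k$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

The function $b(\omega)=\omega h(\gamma/\omega)$ is increasing and concave. It satisfies $b(\omega)\le\omega$, $b(2\gamma)=2\gamma$ and $b'(1)=-\log(1-\gamma)$. Hence
$$\rho\ge f,\qquad\rho+\lambda-\omega\ge f-\tau_0. \tag{14}$$
So $g$ increases with $\rho$ wherever $f\ge\tau_0$, and therefore $I(\tau)=\min\{g:f\ge\tau\}$.

If $a(u,r)\ge\mu$, then at the point $(\omega,\rho)=(u/n,r/n)$, Stirling's formula and (2) give
$$\log a(u,r)=nf+O(\log n),\qquad\log\pi(u,r)=-n^2g+O(n). \tag{15}$$

**Proof of Theorem 2.** There are points with $f>\tau$ arbitrarily close to a minimizer for $I(\tau)$. To find them, increase $\rho$ if $\rho<\omega$. If $\rho=\omega$, then $\omega<1$, and we increase both. Round such a point to a pair $(u,r)$. Then (4) and (15) give the lower bound.

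For the upper bound, fix small $\delta,\beta>0$. If $X\ge2^{\tau n}$, then $C$ contains a $\delta$-spread $U$ with $N(U)\ge2^{(\tau-\delta)n}$. Take $r,v$ from Proposition 8, and put $\rho=r/n$ and $\omega=\max(v/n,2\gamma)$. Part (ii) of that proposition gives $f(\omega,\rho)\ge\tau-\delta-2\beta$. By part (i), $C$ contains a spread space with these values of $r,v$ with probability at most
$$p^r2^{r(v-r)+2\beta n^2}\le2^{-(g(\omega,\rho)-2\beta)n^2}.$$
Sum over $r$ and $v$. Then let $\delta,\beta\to0$ and use compactness. ∎

**Proof of Corollary 3.** We begin with (iv).

(iv) By (14), and by the choice $\omega=1$,
$$\tau(\tau-\tau_0)\le I(\tau)\le(\tau-\tau_0)(1-\lambda+\tau-\tau_0).$$
So $I(\tau_0)=0$ and $\tau_0\le\kappa_c\le1-\lambda$.

Suppose $\lambda\le\min\{1/2,-\log(1-\gamma)\}$ and $f>\tau_0$. Put $y=1-\omega$ and $\Delta=\rho+\lambda-\omega\in(0,\lambda]$. Concavity of $b$ gives $f-\tau_0\le\Delta-\lambda y$. Since $\lambda(1-\lambda)\ge\Delta(1-\Delta)$,
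$$g-(1-\lambda)(f-\tau_0)\ge\Delta^2-\Delta y+\lambda(1-\lambda)y\ge\Delta^2(1-y)\ge0 .$$
Thus $\kappa_c=1-\lambda$.

If $\tau_0<2\gamma$, the point $\omega=\rho=2\gamma$ gives $\kappa_c\le2\gamma\lambda/(2\gamma-\tau_0)$. This tends to $h(\gamma)$ as $\lambda\to h(\gamma)$, which proves the last claim.

(i) The sum $\Sigma_k$ has $O(n^2)$ terms, so (15) gives the upper bound. For the lower bound, use $t_1$ when $\tau=\tau_0$, and round a minimizer for $I(\tau)$ when $\tau>\tau_0$. The last assertion follows from the definition of $\kappa_c$.

(ii) Take $\kappa_0=\xi$ and $\varepsilon$ as in Section 6. A nonzero term with $d>\varepsilon n$ has $g\ge\varepsilon\tau_0/3$ and $f-\tau_0\le g/\kappa_c$. By (15), it is at most $\mu^k2^{-\xi gn^2/\kappa_c+O(n\log n)}$, which is negligible. The terms with $d\le\varepsilon n$ and $u<n$ are negligible by (10). The terms with $d\le\varepsilon n$ and $u=n$ are given by (3). Since $k\le n-m-1$, the $d$-th term of the stated series is at most $4\cdot2^{-d^2}$. So its tail $d>\varepsilon n$ is negligible too.

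(iii) For $k=\Omega(n)$, (6) gives $p^{k-1}\|K_w\|_k^k\simeq\mu^k2^{m-n+1}$. This is the term $d=1$ in (ii). Since $2^d-1\le3^{d-1}$, that term dominates the others exponentially when $k\le(\kappa_*-\xi)n$. Together with Theorem 1(a), this proves the first claim.

If $k\ge((1-\lambda)/\log3+\xi)n$, then $t_2\ge\frac1{16}\mu^k3^k2^{-2(n-m)}$ is exponentially larger than $\mu^k2^{m-n+1}$. If $k\ge(\kappa_c+\xi)n$, choose $\tau>\tau_0$ with $I(\tau)<(\kappa_c+\xi)(\tau-\tau_0)$. By (15), the term obtained by rounding a minimizer for $I(\tau)$ is at least $\mu^k2^{\Omega(n^2)}$. ∎

## References

[BLR] E. Ben-Sasson, S. Lovett and N. Ron-Zewi, *An additive combinatorics approach relating rank to communication complexity*, J. ACM 61 (2014). Preprint arXiv:1111.5884, whose section numbering we use.

[E] J. Edmonds, *Minimum partition of a matroid into independent subsets*, and *Lehman's switching game and a theorem of Tutte and Nash-Williams*, J. Res. Nat. Bur. Standards 69B (1965), 67–72 and 73–77.

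[GGMT] W. T. Gowers, B. Green, F. Manners and T. Tao, *On a conjecture of Marton*, Ann. of Math. 201 (2025), 515–549.

[LM] N. Linial and J. Mosheiff, *On the weight distribution of random binary linear codes*, Random Structures & Algorithms 56 (2020), 5–36. arXiv:1806.08392.

[S] A. Samorodnitsky, *Weight distribution of random linear codes and Krawtchouk polynomials*, Random Structures & Algorithms 65 (2024), 261–274. arXiv:2205.02051.
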